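# Flag excedances and real zeros for slices of boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Josuat-Vergès expressed the $h^*$-polynomial of a half-open multi-hypersimplex, a slab of the cube $[0,r]^d$, through flag excedances and flag descents. We extend their theorem to arbitrary lattice boxes. We then prove that these polynomials, and the $h^*$-polynomials of all closed slices of boxes, have only real simple zeros once the dimension exceeds an absolute constant. This proves the real-rootedness conjecture of Ferroni and McGinnis in all sufficiently large dimensions. In particular, all but finitely many hypersimplices have a real-rooted, hence unimodal, $h^*$-polynomial.

## 1. Introduction

Let $X$ be a $d$-dimensional lattice polytope, possibly with some facets removed, and let $L_X$ be its Ehrhart polynomial. Put
$$h^*(X;z)=(1-z)^{d+1}\sum_{t\ge0}L_X(t)z^t .$$
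Write $|x|$ for the coordinate sum of a vector $x$. For vectors $\mathbf r=(r_1,\dots,r_d)$ and $\mathbf c=(c_1,\dots,c_n)$ of positive integers, and integers $k$, define the *slabs* and *slices*
$$\mathcal B_{\mathbf r,k}=\Big\{x\in\prod_i[0,r_i]:k-1\le|x|<k\Big\}\qquad(1\le k\le|\mathbf r|),$$
$$\mathcal R_{\mathbf c,k}=\Big\{x\in\prod_i[0,c_i]:|x|=k\Big\}\qquad(0<k<|\mathbf c|).$$
The last slab, $k=|\mathbf r|$, is taken to be closed. The slices with $\mathbf c=(1,\dots,1)$ are the hypersimplices.

### Previous results

Li [11, Theorem 1.2] proved Stanley's conjecture that
$$h^*(\mathcal B_{(1,\dots,1),k};z)=\sum_{\sigma\in\mathfrak S_d,\ \operatorname{exc}\sigma=d-k}z^{\operatorname{des}\sigma}.\tag{1}$$
Han and Josuat-Vergès [7, Theorems 4.5 and 4.6] extended this to $\mathbf r=(r,\dots,r)$ using flag statistics. For arbitrary boxes, Ferroni and McGinnis [5] described the volume by flag descents. They also described the $h^*$-polynomials of closed slices by decorated ordered set partitions, extending work of Kim [10].

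Much less is known about the zeros. De Loera, Haws and Köppe [2] conjectured that matroid base polytopes, which include the hypersimplices, have unimodal $h^*$-polynomials. Ferroni [3] conjectured real-rootedness, which Fu [6] disproved with non-uniform matroids. Ferroni and McGinnis [5] conjectured real-rootedness for all slices $\mathcal R_{\mathbf c,k}$.

Real-rootedness is known for hypersimplices with $k=2$ [4], for dilated standard simplices (see [9]), and for polytopes whose lattice width is large in terms of their dimension [12]. The last result does not apply to hypersimplices or slabs, which have width one. To my knowledge, even unimodality was not known for all hypersimplices of large dimension.

### New results

An *$\mathbf r$-colored permutation* is a pair $(\sigma,s)$ with $\sigma\in\mathfrak S_d$ and integer colors $0\le s_i<r_{\sigma_i}$. With $[\,\cdot\,]$ denoting an indicator, define
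$$\operatorname{fexc}(\sigma,s)=\sum_i s_i+\sum_{i:\ \sigma_i>i,\ s_i=0}r_{\sigma_i},$$
$$D(\sigma,s)=\#\{i<d: s_i>s_{i+1},\text{ or }s_i=s_{i+1}\text{ and }\sigma_i>\sigma_{i+1}\}+[s_d>0],$$
$$D'(\sigma,s)=\#\{i<d: s_i<s_{i+1},\text{ or }s_i=s_{i+1}\text{ and }\sigma_i>\sigma_{i+1}\}+[s_1>0].$$
When all $r_i=r$, these are the statistics $\operatorname{fexc}$, $\lceil\operatorname{fdes}/r\rceil$ and $\lceil\operatorname{fdes}^*/r\rceil$ of [7]. So the following theorem contains both main theorems of [7].

**Theorem A.** For all $\mathbf r$ and $k$,
$$h^*(\mathcal B_{\mathbf r,k};z)=\sum_{\operatorname{fexc}(\sigma,s)=|\mathbf r|-k}z^{D(\sigma,s)}=\sum_{\operatorname{fexc}(\sigma,s)=|\mathbf r|-k}z^{D'(\sigma,s)}.$$

**Theorem B.** There is an absolute constant $d_0$ such that, for every slab or slice $X$ of dimension at least $d_0$, all zeros of $h^*(X;z)$ are real and simple. In particular, its coefficients are log-concave and unimodal.

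The constant is independent of the side lengths and of $k$. For cubes this leaves only finitely many polynomials in total.

**Corollary C.** As $d,r,k$ range over all possible values, the slabs and slices of the cubes $[0,r]^d$ give at most finitely many $h^*$-polynomials that are not real-rooted.

I have not computed $d_0$, and I do not settle the Ferroni–McGinnis conjecture in dimensions below it.

We prove Theorem B by counting sign changes of the Ehrhart series on the negative axis. Near $0$ and $-\infty$ one term of a series dominates, as in Hutchinson's criterion [8]. In between, one conjugate pair of Fourier terms dominates. Cao and Fu [1] use such a division for crown posets. The main work here is to obtain estimates that are uniform over all boxes and levels.

Auxiliary notation is local to each section.

## 2. Proof of Theorem A

Fix an integer $t\ge1$. It suffices to prove
$$\sum_j y^jL_{\mathcal B_{\mathbf r,|\mathbf r|-j}}(t)=\sum_{(\sigma,s)}y^{\operatorname{fexc}(\sigma,s)}\binom{t+d-D(\sigma,s)}d,\tag{2}$$
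and the same identity for $D'$. We write each side as the value at $Y_v=y^{r_v}$ of a polynomial of degree at most one in each of $Y_1,\dots,Y_d$.

**The left side.** Define a linear map $\Theta$ on power series in $q$ by $\Theta(1)=1$ and $\Theta(q^m)=y^{\lceil m/t\rceil-1}$ for $m\ge1$. After the reflection $x\mapsto\mathbf r-x$, the left side of (2) is
$$\Theta\Big(\prod_v\frac{1-q^{r_vt+1}}{1-q}\Big).$$
Since $\Theta(q^{m+t})=y\,\Theta(q^m)$ for $m\ge1$, this is the value of
$$G_d(Y)=\Theta\Big(\prod_{v=1}^d\frac{1-qY_v}{1-q}\Big),$$
where the $Y_v$ are treated as scalars. Clearly $G_d$ is symmetric, and $G_d|_{Y_d=1}=G_{d-1}$.

**The right side.** The binomial coefficient counts sequences $0\le p_1\le\dots\le p_d\le t$ that increase strictly at each $i<d$ counted by $D$, and have $p_d<t$ if $s_d>0$. Call $p_i$ the level of the letter $\sigma_i$.

Choosing $(\sigma,s,p)$ amounts to giving each letter a level and a color, with only color $0$ allowed at level $t$. The word is recovered by sorting by level, then color, then value. For $D'$, colors are sorted decreasingly, and only color $0$ is allowed at level $0$. In both cases the word consists of consecutive, possibly empty, bins $0,1,\dots,2t$. Even bins hold letters of color $0$ in increasing order, and odd bins hold letters of nonzero color.

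Given $f:\{1,\dots,d\}\to\{0,\dots,2t\}$, list the letters $v$ in lexicographic order of $(f(v),v)$. Call $v$ *high* if its position is less than $v$. Give $v$ the weight

- $(y-Y_v)/(1-y)$ if $f(v)$ is odd;
- $Y_v$ if $f(v)$ is even and $v$ is high;
- $1$ otherwise.

Let $W_d(Y)$ be the sum over $f$ of the product of these weights. The order inside odd bins does not affect the positions of letters in even bins. Summing over the nonzero colors therefore shows that the right side of (2), for either statistic, is $W_d(y^{r_1},\dots,y^{r_d})$.

**Lemma 1.** $W_d$ is symmetric, and $W_d|_{Y_d=1}=W_{d-1}$.

*Proof.* If $Y_d=1$, the letter $d$ has weight $(-1)^{f(d)}$. Moving it from bin $2p$ to bin $2p+1$ changes no other weight. So only the terms with $f(d)=2t$ survive, and they sum to $W_{d-1}$.

For symmetry, fix $v<d$. When $f(v)>f(v+1)$, modify the rule: call $v$ high if its position is less than $v+1$, and call $v+1$ high if its position is less than $v$. The modified sum is symmetric in $Y_v,Y_{v+1}$. Indeed, terms with $f(v)=f(v+1)$ are symmetric, and the other terms are matched by exchanging $f(v)$ and $f(v+1)$.

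The original and modified weights differ only when $f(v)>f(v+1)$ and one of the following holds.

*(i) Position $v$ holds the letter $v+1$, in an even bin.* The difference is $Y_{v+1}-1$ times the weights of the other letters. The letter $v$ is high under neither rule, and its possible bins form pairs $\{2p-1,2p\}$. Moving $v$ within a pair displaces only odd-bin letters and letters $u<v$ of bin $2p$. The latter lie to the right of position $v$, so they are never high. Each pair thus contributes
$$(Y_{v+1}-1)\Big(1+\frac{y-Y_v}{1-y}\Big)=-\frac{(1-Y_v)(1-Y_{v+1})}{1-y}$$
times a factor free of $Y_v,Y_{v+1}$.

*(ii) Position $v$ holds the letter $v$, in an even bin.* The difference is $1-Y_v$ times the weights of the other letters. The letter $v+1$ is high under both rules, and its possible bins form pairs $\{2p,2p+1\}$. Moving it within a pair displaces only odd-bin letters and letters $u>v+1$ of bin $2p$. The latter lie to the left of position $v$, so they are always high. Each pair contributes
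$$(1-Y_v)\Big(Y_{v+1}+\frac{y-Y_{v+1}}{1-y}\Big)=\frac{y(1-Y_v)(1-Y_{v+1})}{1-y}$$
times a factor free of $Y_v,Y_{v+1}$.

Both contributions are symmetric. ∎

We prove $W_d=G_d$ by induction, starting from $W_0=G_0=1$. By symmetry and the induction hypothesis, $W_d-G_d$ vanishes whenever some $Y_v=1$. Hence it equals $K(y)\prod_v(1-Y_v)$ for some series $K(y)$. By (1), it also vanishes at $Y_1=\dots=Y_d=y$. So $K=0$, and Theorem A follows. ∎

## 3. Preparation for Theorem B

In Sections 3–7, $n$ is large. The letters $C$ and $\gamma$ denote positive absolute constants that may change from line to line. All $O(\cdot)$ and $o(\cdot)$ estimates are uniform in the remaining data as $n\to\infty$.

**Normalization.** The first and last slabs and slices have $h^*=1$ or $h^*=z$, so we discard them. Adding the coordinate $k-|x|$ turns any other slab into a slice in which $c_n=1$ and $x_n\in(0,1]$.

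We therefore consider slices $X$ in $\mathbb R^n$ with $2\le k\le|\mathbf c|-2$ that are either closed, or have $c_n=1$ and one endpoint of the last interval removed. This class is preserved by the reflection $x\mapsto\mathbf c-x$. Replacing a side $c_i>k$ by $k$ does not change $X$. Repeating these two operations, we may assume
$$\max(2,c_1,\dots,c_n)\le k\le|\mathbf c|/2.\tag{3}$$

**Counting formulas.** Let $\tilde X$ be obtained from $X$ by exchanging strict and weak inequalities. Encode the intervals $[0,c_i]$, $(0,c_i]$, $[0,c_i)$, $(0,c_i)$ by
$$(a_i,b_i)=(0,1),\ (1,0),\ (0,0),\ (1,-1),$$
respectively. Passing to $\tilde X$ replaces $(a_i,b_i)$ by $(1-a_i,-b_i)$. Put $a=\sum a_i$, $b_I=\sum_{i\in I}b_i$ and $c_I=\sum_{i\in I}c_i$.

For either $X$ or $\tilde X$, the number of lattice points in the $t$-th dilate, $t\ge1$, is
$$[q^{kt-a}]\prod_{i=1}^n\frac{1-q^{c_it+b_i}}{1-q}=\sum_{I:\ c_I<k}(-1)^{|I|}\binom{(k-c_I)t-a-b_I+n-1}{n-1}.\tag{4}$$
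Here $0\le a+b_I\le n$, so the binomial coefficients may be read as polynomials in $t$. Terms with $c_I\ge k$ do not contribute, because $a+b_I\ge1$ when $c_I=k$.

Write $L=L_X$, $h=h^*(X;\cdot)$, and $N(t)=L(t)$ for integers $t\ge0$. Then $N(0)=1$ if $X$ is closed, and $N(0)=0$ otherwise. By (4), the count for $\tilde X$ is $\tilde N(t)=(-1)^{n-1}L(-t)$ for $t\ge1$. Set $\tilde N(0)=0$. As rational functions,
$$\Phi(z):=\sum_{t\ge0}N(t)z^t=\frac{h(z)}{(1-z)^n},\qquad \tilde\Phi(z):=\sum_{t\ge0}\tilde N(t)z^t=(-1)^n\Phi(1/z).\tag{5}$$

Let $\tau$ and $\tilde\tau$ be the first indices at which $N$ and $\tilde N$ are positive. Both sequences stay positive afterwards, as one sees by adding a lattice point of the closed slice. The polynomial $h$ vanishes to order $\tau\le1$ at $0$, and $\deg h=n-\tilde\tau$ by (5).

We will use the following standard fact twice.

**Lemma 2.** If a random variable $S$ has a log-concave density $p$, then $p(\mathbb ES)\ge\gamma(\operatorname{Var}S)^{-1/2}$. If $S$ has a log-concave distribution on an interval of integers and has integer mean, then $\mathbb P(S=\mathbb ES)\ge\gamma(1+\operatorname{Var}S)^{-1/2}$.

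*Proof.* Jensen's inequality gives $\log p(\mathbb ES)\ge\mathbb E\log p(S)$, where in the discrete case $\log p$ is interpolated linearly. The right side is minus the entropy. A density of variance $V$ has entropy at most $\frac12\log(2\pi eV)$. In the discrete case, apply this bound to $S$ plus an independent uniform variable on $[0,1]$. ∎

## 4. Proof of Theorem B when $k\le n^{4/5}$

By (4),
$$\Phi=\sum_{I:\ c_I<k}(-1)^{|I|}F_{k-c_I,\,a+b_I},\qquad F_{j,\alpha}(z)=\frac1j\sum_{q^j=z}\frac{q^\alpha}{(1-q)^n}.\tag{6}$$
Put $\beta=\pi/k$ and $H=n-(n-a)/k$. For an integer $1\le m<H$, define
$$\nu=km-a,\qquad\theta=\frac{\nu\beta}n\in(0,\pi-\beta),\qquad\rho=\frac{\sin\theta}{\sin(\theta+\beta)},\qquad z_m=-\rho^k.$$
The points $z_m$ decrease with $m$. We will prove
$$(-1)^m\Phi(z_m)>0.\tag{7}$$

This suffices. Indeed, (4) gives $\tilde\tau\ge(n-a)/k$, so $\deg h\le H$. Since $h(0)\ge0$, (7) gives $\lceil H\rceil-1$ distinct real zeros. If $H$ is an integer, then $\tilde N(n-H)=1$, so $h$ is monic of degree $H$, and its sign at $-\infty$ gives one more zero.

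For $q_0=\rho e^{\mathrm i\beta}$ we have $1-q_0=e^{-\mathrm i\theta}\sin\beta/\sin(\theta+\beta)$. Hence
$$\frac{q_0^a}{(1-q_0)^n}=(-1)^mM,\qquad M:=\rho^a|1-q_0|^{-n}.$$

If $k=2$, then (6) reads
$$\Phi(z_m)/M=(-1)^m-\sum_{i:\ c_i=1}(-1)^{a+b_i}\tan^{a+2b_i}\theta\,\cos^n\theta.$$
For $a=1$ the sum is $O(n^{-1/2})$. For $a=0$ it is a difference of two numbers in $[0,1)$, since $n\sin^2\theta\cos^{n-2}\theta\le2/e+o(1)$. So (7) holds.

From now on let $k\ge3$, and put $Q=\sin\theta\sin(\theta+\beta)$.

### 4.1. The case $nQ\ge1$

**The main term.** The $k$-th roots of $z_m$ other than $q_0,\bar q_0$ are $q_l=\rho e^{\pm\mathrm i(2l+1)\beta}$ with $1\le l\le(k-1)/2$. For these,
$$\frac{|1-q_l|^2}{|1-q_0|^2}=1+4Q\,\frac{\sin(l\beta)\sin((l+1)\beta)}{\sin^2\beta}\ge1+\frac{4l}n.$$
We used $\sin((l+1)\beta)\ge\sin(l\beta)\ge\sqrt l\sin\beta$. The last inequality follows from $\beta\le\pi/5$ when $l=2$, and from $\sin(l\beta)\ge2l\beta/\pi$ when $l\ge3$. Since $\sum_{l\ge1}(1+4l/n)^{-n/2}\to1/(e^2-1)<1/4$, we obtain
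$$(-1)^mF_{k,a}(z_m)\ge\frac{3M}{2k}.\tag{8}$$

**The other terms.** Write $z_m=-e^s$, and put
$$\varrho=\min(\rho,1/\rho),\qquad \Delta(j)=|1-e^{-(|s|+\mathrm i\pi)/j}|.$$
We claim that, for integers $1\le v<k$,
$$\Delta(k-v)\ge e^{\gamma\varrho v/k}\Delta(k).\tag{9}$$

For real $j\ge2$, let $w=(|s|+\mathrm i\pi)/j$ and $x=|s|/j$. The number $(e^w-1)/w=\int_0^1e^{\xi w}d\xi$ has argument in $[0,\pi/j]$ and modulus at most $(e^x-1)/x$. Therefore
$$-j\frac{d}{dj}\log\Delta(j)=\operatorname{Re}\frac w{e^w-1}\ge\cos(\pi/j)\frac x{e^x-1}\ge0.$$
Also $\Delta(1)\ge\Delta(2)$. Let $\xi=v/(5k)$ and $j_0=k/(1+\xi)$, so that $j_0\ge\max(5/2,k-v)$. Integrating from $j_0$ to $k$ gives
$$\log\frac{\Delta(k-v)}{\Delta(k)}\ge\frac14\log\frac{1-\varrho^{1+\xi}}{1-\varrho}\ge\frac14\log(1+\varrho\xi),$$
with the case $s=0$ read by continuity. This proves (9).

Take $I\ne\emptyset$ in (6). Put $v=c_I\ge|I|$ and $E_I=|F_{k-v,a+b_I}(z_m)|$. We bound the average defining $F$ by its largest term.

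Suppose first that $\rho>1$. Since $b_I\le v$,
$$\frac{n-a-b_I}{k-v}-\frac{n-a}k\ge\frac{vn}{2k^2}.$$
Together with (9), this gives
$$E_I/M\le\exp\Big(-\Big(\frac{\log\rho}2+\frac\gamma\rho\Big)\frac{vn}k\Big)\le\exp(-\gamma|I|n^{1/5}).$$
Thus $\sum_IE_I=o(M/k)$, and (8) gives (7).

Now suppose that $\rho\le1$, and put $Y=n\rho/k$. By (9),
$$E_I/M\le\rho^{a/(k-1)}\prod_{i\in I}\big(\rho^{b_ik/(k-1)}e^{-\gamma Y}\big).\tag{10}$$
If $\rho\le1/2$, then $1\le nQ=n\rho\sin^2\beta/|1-q_0|^2\le4\pi^2Y/k$. Otherwise $Y\ge n/(2k)\ge k^{1/4}/2$. In both cases $k=O(Y^4)$.

If (7) failed for arbitrarily large $n$, we could pass to a sequence of failures along which $Y$ tends to infinity or stays bounded.

If $Y\to\infty$, then, since at most one $b_i$ differs from $1$,
$$\sum_IE_I/M\le\exp\big((kY+1)e^{-\gamma Y}\big)-1=o(1/k).$$
So (7) holds.

If $Y$ is bounded, then $k$ is bounded and $\rho,\theta=O(1/n)$. By (10), the terms with $a+b_I\ge1$ total $o(M)$. The only other possible term has $a=b_n=0$ and $I=\{n\}$. For it, $E_I\le(1-\rho^{k/(k-1)})^{-n}=1+o(1)$. In this situation
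$$M=(\cos\theta+\sin\theta\cot\beta)^n=e^{m\pi\cot\beta}+o(1)\ge e^{k/2}-o(1)>k.$$
So (8) again gives (7).

### 4.2. The case $nQ<1$

Replacing $(X,m)$ by $(\tilde X,n-m)$ replaces $(\theta,\rho)$ by $(\pi-\beta-\theta,1/\rho)$. It preserves $Q$ and, by (5), the assertion (7). So we may assume $\rho\le1$, provided that in this subsection $N,a,b_i$ may belong to either $X$ or $\tilde X$. Then $\theta<\pi/2$ and $\sin^2\theta\le Q$, so $\theta=O(n^{-1/2})$.

Put $\operatorname{sinc}x=(\sin x)/x$. We have
$$\rho=\frac{\nu\,\omega}{n+\nu},\qquad\omega=\frac{\operatorname{sinc}\theta}{\operatorname{sinc}(\theta+\beta)},\qquad1\le\omega^k\le e^{O(\theta)}(\operatorname{sinc}\beta)^{-k}<1.8.$$
The last bound holds because convexity of $-\log\operatorname{sinc}$ makes $(\operatorname{sinc}\beta)^{-k}$ largest at $k=3$, where it is less than $1.77$. Also
$$\Gamma:=\frac{k^2n}{\nu(n+\nu)}=\frac{\pi^2\operatorname{sinc}\theta\,\operatorname{sinc}(\theta+\beta)}{nQ}>8.1.$$

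Let $N_0(t)=[q^{kt-a}](1-q)^{-n}$, so that $N_0(t)\ge N(t)$. The sequence $T_t=N_0(t)\rho^{kt}$ is log-concave, and
$$\frac{T_{m+1}}{T_m}\le\omega^k\prod_{j=1}^k\Big(1+\frac{jn}{\nu(n+\nu+j)}\Big)^{-1}\le\frac{1.8}{1+(1-o(1))\Gamma/2}\le0.36.\tag{11}$$
If $\nu<k$, then $T_{m-1}=0$. Otherwise
$$\frac{T_{m-1}}{T_m}\le\frac{n+\nu}{n+\nu-k}\prod_{j=0}^{k-1}\Big(1-\frac{jn}{\nu(n+\nu-j)}\Big)\le(1+o(1))e^{-\Gamma/3}\le0.07.\tag{12}$$
Summing geometric series gives $\sum_{t\ne m}T_t<\frac23T_m$. Now
$$(-1)^m\Phi(z_m)\ge\frac{N(m)}{N_0(m)}T_m-\sum_{t\ne m}T_t,\tag{13}$$
so it remains to bound $N(m)/N_0(m)$ from below.

This ratio is the probability that a uniform weak composition of $\nu$ into $n$ parts has its $i$-th part less than $c_im+b_i$ for every $i$. A given part is at least $A$ with probability at most $(\nu/(\nu+n-1))^A$. For $m\ge12$ we have $c_im+b_i\ge m/2$, and so
$$1-\frac{N(m)}{N_0(m)}\le n\Big(1+\frac{n-1}{km}\Big)^{-m/2}\le n\Big(1+\frac{n-1}{12k}\Big)^{-6}=o(1).$$
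Then (13) is positive.

If $m<12$, then $a<km<n-1$, so we are dealing with $X$ itself. Using parts $0$ and $1$ in the first $n-1$ coordinates gives
$$\frac{N(m)}{N_0(m)}\ge\binom{n-1}\nu\Big/\binom{n-1+\nu}\nu\ge e^{-Ck^2/n}.$$
For $k\le n^{1/3}$ this tends to $1$. For $k>n^{1/3}$ it is $e^{-o(k)}$, while the products in (11) and (12) are at most $e^{-\gamma k}$ because $\nu<12k$. In both cases (13) is positive. This completes the proof of (7). ∎

## 5. The zeros of the Ehrhart polynomial

For large $k$ we need two further facts. The first locates the zeros of $L$; see [13] for related bounds on hypersimplices with $k\ll n$.

**Proposition 3.** Under (3), every complex zero $t$ of $L$ satisfies $|t|\le C(1+n/k)\log n$.

*Proof.* Let $X_i$ be independent, with density proportional to $e^{-\lambda x}$ on $[0,c_i]$. Choose $\lambda\ge0$ so that $\sum\mathbb EX_i=k$. Since $\mathbb EX_i\le1/\lambda$, we have $\lambda\le n/k$. Put
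$$\Lambda=1+\lambda,\qquad\sigma_i=\frac1{\lambda+1/c_i},\qquad\sigma^2=\sum_i\sigma_i^2,\qquad\delta=\min_i\frac1{\sigma_i}.$$
Then $\lambda\le\delta\le1/\sigma_i\le\Lambda$. For complex $t\ne0$, set $\eta=\Lambda/|t|$ and $\varepsilon_i=1/(t\sigma_i)$, so that $|\varepsilon_i|\le\eta$. We show that $L(t)\ne0$ whenever $\eta\log n$ is below a small absolute constant.

**Step 1: one factor.** Put $\kappa_i=c_i/\sigma_i\ge1$ and $w_i=\sigma_i\lambda=1-1/\kappa_i$. Define
$$f_i(w,\varepsilon)=\frac{\varepsilon w/2}{\sinh(\varepsilon w/2)}\cdot\frac{e^{b_i\varepsilon w/2}-e^{-\kappa_iw-b_i\varepsilon w/2}}w.$$
Suppose $|\operatorname{Re}w-w_i|\le1/2$, $|\varepsilon|\le1$ and $|\varepsilon w|\le3$. Then $\operatorname{Re}(\kappa_iw)\ge-1/2$, and $|w|\le1/4$ is possible only if $\kappa_i\le4$. Hence $|f_i|\le C/(1+|w|)$ in this region. Cauchy's estimates give
$$|f_i|+|\partial_wf_i|\le\frac C{1+|w|},\qquad|\partial_\varepsilon f_i|\le C\tag{14}$$
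for $|\operatorname{Re}w-w_i|\le1/4$, $|\varepsilon|\le1/2$ and $|\varepsilon w|\le2$.

Moreover, $f_i(w_i,0)=\int_0^{\kappa_i}e^{-w_ix}dx\ge1/2$. So there is an absolute $\rho_0\in(0,1/8)$ with the following property. On the set $|w-w_i|\le2\rho_0$, $|\varepsilon|\le\rho_0$, we have $\operatorname{Re}f_i\ge1/4$, and $g_i=\log f_i$ has uniformly bounded derivatives up to order three.

The function $e^{\kappa_iw/2}f_i$ is even in $w$. If $w_i\le\rho_0$, then $\partial_wg_i(w,\varepsilon)-\partial_wg_i(w,0)$ therefore vanishes at $w=0$, and it has $w$-derivative $O(|\varepsilon|)$. It follows that
$$\partial_wg_i(w_i,\varepsilon_i)-\partial_wg_i(w_i,0)=O(\eta w_i)=O(\eta\delta\sigma_i).\tag{15}$$
For $w_i>\rho_0$, (15) is immediate from the bounded derivatives.

The density $e^{-w_ix}/f_i(w_i,0)$ of $X_i/\sigma_i$ is at least $\gamma$ on $[0,1]$. Consequently $V_i:=\partial_w^2g_i(w_i,0)=\operatorname{Var}(X_i/\sigma_i)$ lies in $[\gamma,C]$. For the same reason, for real $\xi$,
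$$\phi_i^0(\xi):=\frac{f_i(w_i+\mathrm i\xi,0)}{f_i(w_i,0)}=\mathbb Ee^{-\mathrm i\xi X_i/\sigma_i}\quad\text{satisfies}\quad|\phi_i^0(\xi)|\le1-\gamma\min(1,\xi^2).\tag{16}$$

**Step 2: a saddle point.** Let $\theta_i(v)=\partial_wg_i(\sigma_iv,\varepsilon_i)-\partial_wg_i(w_i,0)$. Fix $K\ge1$. For small $\eta$ and $|v-\lambda|\le K\eta\delta$, Taylor's formula and (15) give
$$\theta_i(v)=V_i\sigma_i(v-\lambda)+O\big(\eta\delta\sigma_i(1+K^2\eta)\big).$$
Take $K$ to be a large absolute constant and apply Rouché's theorem to $\sum\sigma_i\theta_i$ on this disc. We obtain a point $v_*$ with
$$\sum_i\sigma_i\theta_i(v_*)=0,\qquad v_*-\lambda=O(\eta\delta),\qquad\theta_i(v_*)=O(\eta\delta\sigma_i).\tag{17}$$

**Step 3: comparison with a characteristic function.** Define
$$G(v)=t^{-n}e^{kv-av/t}\prod_i\frac{1-e^{-(c_i+b_i/t)v}}{1-e^{-v/t}}=e^{kv+\alpha v/t}\prod_i\sigma_if_i(\sigma_iv,\varepsilon_i),$$
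where $\alpha\in\{0,\pm\frac12\}$. For real $y$, put $\chi(y)=G(v_*+\mathrm iy)/G(v_*)$ if $|y|\le|t|$, and $\chi(y)=0$ otherwise. Also put
$$\xi_i=\sigma_iy,\qquad U=\sum_i\min(1,\xi_i^2),\qquad\chi^0(y)=e^{\mathrm iky}\prod_i\phi_i^0(\xi_i).$$
Let $B_i=(1+\gamma_0\xi_i^2)^{-1/2}$, with $\gamma_0$ a small absolute constant. We claim that
$$|\chi-\chi^0|\le C\eta\,(1+|y|/\Lambda)(1+U)\prod_iB_i.\tag{18}$$

By (14) and (16), $|\phi_i^0|\le B_i$. This proves (18) for $|y|>|t|$, where $\eta|y|/\Lambda>1$.

For $|y|\le|t|$, put $\phi_i=f_i(\sigma_iv_*+\mathrm i\xi_i,\varepsilon_i)/f_i(\sigma_iv_*,\varepsilon_i)$. Then
$$\chi=\big(1+O(\eta|y|/\Lambda)\big)\,e^{\mathrm iky}\prod_i\phi_i.$$
Taylor's formula and (14), respectively, give
$$\phi_i=\phi_i^0\exp\big(\mathrm i\xi_i\theta_i(v_*)+O(\eta\xi_i^2)\big)\qquad\text{if }|\xi_i|\le\rho_0,\tag{19}$$
$$|\phi_i|\le\frac C{|\xi_i|},\qquad|\phi_i-\phi_i^0|\le\frac{C\eta(1+|y|/\Lambda)}{|\xi_i|}\le C\eta\qquad\text{if }|\xi_i|\ge\rho_0.\tag{20}$$

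If $|y|\le\rho_0\delta$, then (19) applies to every $i$, and the linear terms cancel by (17). Thus $\prod\phi_i=e^{O(\eta U)}\prod\phi_i^0$. Since $\prod|\phi_i^0|\le e^{-\gamma U}$ and $\prod B_i\ge e^{-\gamma_0U/2}$ here, (18) follows.

If $|y|\ge\rho_0\delta$, the linear term in (19) is itself $O(\eta\xi_i^2)$, by (17). Then (16), (19) and (20) give, for every $i$,
$$|\phi_i|\le B_i,\qquad|\phi_i-\phi_i^0|\le C\eta(1+|y|/\Lambda)\min(1,\xi_i^2)B_i.$$
Telescoping the product proves (18).

We now integrate (18). Let $i_1,i_2$ index the largest and second largest $\sigma_i$. By (3), $c_{i_1}\le nc_{i_2}$, so $\sigma_{i_2}\ge\sigma_{i_1}/n$. Hence $\int B_{i_1}B_{i_2}\,dy\le C\delta\log n$. A third factor $B_i$ absorbs $1+|y|/\Lambda$, and the remaining factors have product at most $Ce^{-\gamma U}$. So
$$|\chi-\chi^0|\le C\eta B_{i_1}B_{i_2}e^{-\gamma U}.$$
For $|y|\le\delta$ we have $U=\sigma^2y^2$. For $|y|\ge\delta$ we have $U\ge\sigma^2\delta^2$, so $e^{-\gamma U}\le C/(\sigma\delta)$. Therefore $\int|\chi-\chi^0|\le C\eta(\log n)/\sigma$.

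By Fourier inversion, $\frac1{2\pi}\int\chi^0$ is the density of $\sum X_i$ at its mean $k$. This density is log-concave, so its value is at least $\gamma/\sigma$ by Lemma 2. For small $\eta\log n$ we conclude that
$$\Big|\int\chi\Big|\ge\gamma/\sigma.\tag{21}$$

**Step 4: a contour integral.** The binomial coefficient indexed by $I$ in (4) is the residue at $v=0$ of
$$J_I(v)=t^{-1}e^{(k-c_I)v-(a+b_I)v/t}(1-e^{-v/t})^{-n}.$$
Summing over all subsets $I$ gives $\sum_I(-1)^{|I|}J_I=t^{n-1}G$.

In the disc $|v-v_*|\le|t|$, the only pole of $J_I$ is $0$, and $G$ is holomorphic. Integrate upwards along the vertical diameter, deformed if necessary so that $0$ lies to its left. Close the contour by the left semicircle if $c_I<k$, and by the right semicircle otherwise.

On the chosen semicircle, $|e^{(k-c_I)v}|\le|e^{(k-c_I)v_*}|\le C^n|e^{kv_*}|$ and $1/2\le|v/t|\le2$. Hence
$$L(t)=\frac{t^{n-1}G(v_*)}{2\pi}\int\chi+O\big(C^n|e^{kv_*}|\big).$$
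We have $|f_i(\sigma_iv_*,\varepsilon_i)|\ge1/4$ and $\sigma^{-1}\prod\sigma_i\ge n^{-1/2}\Lambda^{1-n}$. By (21), the first term has modulus at least $\gamma^n\eta^{1-n}|e^{kv_*}|$. It exceeds the error for small $\eta$, so $L(t)\ne0$. ∎

## 6. Strong log-concavity for small dilations

**Proposition 4.** Suppose $k\ge n^{4/5}$. For all integers $1\le t\le n^{1/4}$,
$$N(t)^2\ge9N(t-1)N(t+1),$$
and the same holds for $\tilde N$.

*Proof.* Write $N,a_i,b_i$ for the data of either $X$ or $\tilde X$. We may assume $N(t-1)>0$. Put $A_i=c_it+b_i$. Then $A_i\ge c_i+1\ge2$ and $0<kt-a<\sum(A_i-1)$.

Let $Z_u(A)=\sum_{j=0}^{A-1}e^{-uj}$. Take independent variables $X_i$ with $\mathbb P(X_i=j)=e^{-uj}/Z_u(A_i)$ for $0\le j<A_i$. Choose $u\in\mathbb R$ so that $\sum\mathbb EX_i=kt-a$. After reflecting the box if necessary, we may assume $u\ge0$. Reflection preserves $k\ge n^{4/5}$, and we will not use (3) again in this proof. Define
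$$F(u',t')=u'(kt'-a)+\sum_i\log Z_{u'}(c_it'+b_i).$$

Let $i_0$ maximize $Z_u(A_i)$. We have $\mathbb EX_i^2\le\min(A_i^2,2/u^2)\le CZ_u(A_i)^2$. Lemma 2 therefore gives
$$N(t)=e^{F(u,t)}\,\mathbb P\Big(\sum X_i=kt-a\Big)\ge\frac{\gamma\,e^{F(u,t)}}{\sqrt n\,Z_u(A_{i_0})}.$$
The same probabilistic identity holds for $t'=t\pm1$ and any $u'\ge0$. Conditioning on all variables but the $i_0$-th gives $N(t')\le e^{F(u',t')}/Z_{u'}(c_{i_0}t'+b_{i_0})$.

Use the parameter $u$ at $t-1$, and a parameter $u'\in[0,u]$ at $t+1$. Since $Z_{u'}\ge Z_u$, we get
$$\frac{N(t-1)N(t+1)}{N(t)^2}\le Cn\,e^{F(u',t+1)-F(u,t+1)}\prod_{i\ne i_0}\Big(1-\frac{\sinh^2(uc_i/2)}{\sinh^2(uA_i/2)}\Big).\tag{22}$$
Here the $i$-th factor equals $Z_u(A_i-c_i)Z_u(A_i+c_i)/Z_u(A_i)^2$, and is read by continuity if $u=0$. Let $K$ be a large absolute constant.

*Case 1: at least $n/2$ indices satisfy $uA_i\le K$.* Each corresponding factor in (22) is at most $1-\gamma/t^2$. With $u'=u$, the right side is at most $Cne^{-\gamma n/t^2}=o(1)$.

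*Case 2: at least $n/2$ indices satisfy $uA_i>K$.* We have $\mathbb EX_i=\mu(A_i)$, where
$$\mu(A)=\mu_\infty-\frac A{e^{uA}-1},\qquad\mu_\infty=\frac1{e^u-1}.$$
The function $\mu$ is concave, with $\mu(1)=0$ and $0\le\mu'\le1/2$. Put
$$\Delta=\partial_uF(u,t+1)=k-\sum_i\big(\mu(A_i+c_i)-\mu(A_i)\big).$$
Concavity and $kt=a+\sum\mu(A_i)$ give
$$t\Delta\ge\sum_i\big(a_i+\mu(A_i)-(A_i-b_i)\mu'(A_i)\big).$$
Since $\mu(A)\ge(A-1)\mu'(A)$, the $i$-th summand is at least $a_i-(1-b_i)/2$. This is $0$ for $i<n$, and at least $-1/2$ for $i=n$.

If $x=uA>K$ and $A\ge2$, then
$$\mu_\infty-\mu(A)+2A\mu'(A)\le CAxe^{-x}\le Cx^2e^{-x/2}\mu_\infty\le\mu_\infty/2,$$
because $A/\mu_\infty\le xe^u\le xe^{x/2}$. So each summand with $uA_i>K$ is at least $a_i+\mu_\infty/2$.

Now $a_1=\dots=a_{n-1}$ and $n(a_1+\mu_\infty)\ge kt-1$. It follows that $t\Delta\ge\gamma\max(kt,n\mu_\infty)$. With $\bar u=\min(u,1)$, this yields
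$$\bar u\Delta\ge\gamma\min(k,n/t)\ge\gamma n^{3/4}.$$
Take $u'=u-\bar u/\sqrt n$. On $[u',u]$, the second derivative of $F(\cdot,t+1)$ is a variance bounded by $Cn/u^2$. Hence $F(u',t+1)-F(u,t+1)\le-\gamma n^{1/4}+C$, and (22) is again $o(1)$. ∎

## 7. Proof of Theorem B when $k\ge n^{4/5}$

Put $d=n-1$ and $R=n^{2/9}$, and note that $R^2=o(\sqrt n)$. Rescale $L$, and with it $N,\tilde N,\Phi$, by a positive constant so that $L$ is monic. By Proposition 3,
$$L(t)=\sum_{j=0}^d\ell_jt^j=\prod_{j=1}^d(t+\beta_j),\qquad|\beta_j|\le R.$$
Let $b$ be the mean of the $\beta_j$, which is real, and put $m=\lfloor\sqrt n/3\rfloor$. Note that $\tau,\tilde\tau\le R+1<m$. We must find $n-\tau-\tilde\tau$ distinct negative zeros of $\Phi$.

**The two ends.** For real $t\ge n^{1/4}/2$ we have $(\log L)''(t)=-(1+o(1))n/t^2$. Together with Proposition 4, this shows that $N$ is log-concave, and that $N(t)^2\ge9N(t-1)N(t+1)$ for $1\le t\le m$.

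For each $\tau\le t\le m$ there is thus a negative $z$ at which both neighbors of the term $N(t)z^t$ have at most one third of its modulus:

- for $t=\tau$, take $z$ close to $0$;
- for $\tau<t<m$, take $z=-\sqrt{N(t-1)/N(t+1)}$;
- for $t=m$, take $z=-e^{-x_+}$ with $x_+=L'(m)/L(m)$, using $(\log L)''\le-8$ on $[m-1,m+1]$.

By log-concavity, these points decrease with $t$, and at each of them the moduli of the terms decrease on both sides of the $t$-th. So $\Phi$ has sign $(-1)^t$ at the $t$-th point. This gives $m-\tau$ zeros in $(-e^{-x_+},0)$.

The same argument for $\tilde N$, together with (5), gives $m-\tilde\tau$ zeros in $(-\infty,-e^{x_-})$. Here
$$x_\pm=\sum_j\frac1{m\pm\beta_j}=\frac n{m\pm b}\big(1+O(R^2/n)\big)\sim3\sqrt n.\tag{23}$$
It remains to find $n-2m$ zeros of $\Phi(-e^{-x})$ with $-x_-<x<x_+$. On the closure of this interval, $x^2+\pi^2\le10n$.

**The middle.** Apply $L(-d/dw)$ to the partial fraction expansion of $(1-e^{-w})^{-1}$. This gives
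$$\Phi(-e^{-x})=\frac{L(0)}2+2\sum_{l\ge0}\operatorname{Re}\hat L\big(x+(2l+1)\pi\mathrm i\big),\qquad\hat L(w)=\sum_j\frac{\ell_j\,j!}{w^{j+1}}.\tag{24}$$
In terms of elementary symmetric polynomials,
$$\hat L(w)=d!\,w^{-n}g(w),\qquad g(w)=\sum_{j=0}^d\frac{e_j(\beta_1,\dots,\beta_d)}{\binom dj}\frac{w^j}{j!}.$$

The Grace–Walsh–Szegő theorem [14, §3.4] says that any value of a symmetric multi-affine polynomial at points of a closed disc is also attained with all variables equal to one point of that disc. So for each $w$ there is a $\beta$ with $|\beta|\le R$ and $g(w)=\sum_{j\le d}(\beta w)^j/j!$.

For $|\zeta|\le n/10$, the sum $\sum_{j\le d}\zeta^j/j!$ differs from $e^\zeta$ by at most $2(e/10)^n<|e^\zeta|$. Hence $g$ has no zero in $|w|\le n/(10R)$. Factoring $g$ shows that $(\log g)''=O(R^2/n)$ on $|w|\le n/(15R)$. Also $g(0)=1$ and $g'(0)=b$. Therefore, for our $x$ and for $0\le y\le Y:=n/(20R)$,
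$$\log g(x+\mathrm iy)=\log g(x)+\mathrm iy\frac{g'(x)}{g(x)}+O(R^2y^2/n),\qquad\frac{g'(x)}{g(x)}=b+o(1),\tag{25}$$
where $g(x)>0$.

For $3\pi\le y\le Y$, it follows that
$$\left|\frac{\hat L(x+\mathrm iy)}{\hat L(x+\mathrm i\pi)}\right|\le\Big(1+\frac{y^2-\pi^2}{10n}\Big)^{-n/2}e^{CR^2y^2/n}\le\Big(1+\frac{y^2-\pi^2}{10n}\Big)^{-n/4}.$$
The last inequality holds at $y=3\pi$ and at $y=Y$, and hence in between by concavity of the logarithm as a function of $y^2$. For $y=(2l+1)\pi$ we have $y^2-\pi^2\ge78l$. So these ratios sum to at most $1/(e^{1.95}-1)+o(1)<1/4$.

Since $|\ell_j|\,j!\le R^{d-j}n^j$, we have $|\operatorname{Re}\hat L(x+\mathrm iy)|\le C(20R)^dY/y^2$ for $y>Y$. These terms of (24), together with $L(0)/2$, total $O((20R)^d)$. This is negligible, because
$$|\hat L(x+\mathrm i\pi)|\ge d!\,(10n)^{-n/2}2^{-n}\ge(\gamma\sqrt n)^n.$$

We conclude that
$$\left|\frac{\Phi(-e^{-x})}{2|\hat L(x+\mathrm i\pi)|}-\cos\vartheta(x)\right|<\frac13,$$
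where $\vartheta(x)$ is a continuous choice of $-\arg\hat L(x+\mathrm i\pi)$. By (25),
$$\vartheta(x)=n\arg(x+\mathrm i\pi)-\pi b+o(1).$$
By (23), $\vartheta(x_+)=\pi m+o(1)$ and $\vartheta(-x_-)=\pi(n-m)+o(1)$. So $\Phi(-e^{-x})$ changes sign at least $n-2m$ times between these points.

We have found
$$(m-\tau)+(n-2m)+(m-\tilde\tau)=\deg h-\tau$$
distinct negative zeros. Since $h$ vanishes to order $\tau\le1$ at $0$, all its zeros are real and simple. Its coefficients are nonnegative, so Newton's inequalities give log-concavity and unimodality. Together with Section 4, this proves Theorem B. ∎

## 8. Proof of Corollary C

By Theorem B it suffices to fix $d\ge2$. We use the same limiting argument as Nill [12].

A slab or slice of $[0,r]^d$ whose levels lie within distance $r$ of $0$ or of $rd$ is a slab or slice of an orthant. It then depends, up to translation, only on its position relative to that corner. By decreasing $r$, we may therefore assume $r\le k\le(d-1)r+1$. Bounded values of $r$ now give finitely many polynomials.

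Let $r\to\infty$, and let $p$ be the density of a sum of $d$ independent uniform variables on $[0,1]$. It is continuous, and $p(k/r)$ stays bounded away from $0$. For fixed $t\ge1$, the number of points of $\{0,\dots,rt\}^d$ with sum $s$ is $(rt)^{d-1}\big(p(s/rt)+o(1)\big)$, uniformly in $s$.

Hence $L(t)/(r^{d-1}p(k/r))$ tends to $t^d$ for slabs and to $t^{d-1}$ for slices, uniformly in $k$. The normalized $h^*$-polynomials thus converge to $z$ times an Eulerian polynomial. This limit has the full possible degree and only real simple zeros. So the $h^*$-polynomials are real-rooted for all large $r$. ∎

**Remark.** Theorem B depends on which facets are removed. The set $\{x\in[0,1)^d:1\le|x|<2\}$, also studied in [7], has
$$h^*(z)=\sum_{j\ge2}\binom{d+1}{2j-1}z^j.$$
At $z=-x^2/d^2$, the quotient $h^*(z)/(d^3z^2)$ tends locally uniformly to $(x-\sin x)/x^3$. As an entire function of $x^2$ this has order $1/2$, so it has zeros, but none of them is real. By Hurwitz's theorem, this $h^*$-polynomial is not real-rooted for large $d$.
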